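\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\BB{{\mathbb B}}
\newcommand\HH{{\mathbb H}}
\newcommand\KK{{\mathbb K}}
\newcommand\thr{\operatorname{th}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}

\title{The uniformity threshold of Berge cliques is exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The uniformity threshold $\thr(F)$ of a graph $F$ is the uniformity from which on hypergraphs without a Berge copy of $F$ have $o(n^2)$ hyperedges. It was known that $\thr(K_k)$ lies between $(k-1)^2+1$ and the Ramsey number $R(k,k)$. We prove that $\thr(K_k)\ge 2^{k/2-o(k)}$, which matches the exponent in Erd\H os's lower bound on $R(k,k)$ and answers a question of Gerbner.

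We also study the Tur\'an numbers of cliques in uniformity $r\ge k$. For $t$-wise Berge copies of $K_k$, including ordinary Berge copies, we determine them up to a factor $1-\varepsilon$ when $k$ is large and $r\le 2^{c(\varepsilon)k}$. For $t$-heavy copies we determine them asymptotically for all $r\ge k\ge 3$ and $t\ge 2$.
\end{abstract}

\section{Introduction}

The Tur\'an number $ex_r(n,\mathbb F)$ of a family $\mathbb F$ of hypergraphs is the maximum number of hyperedges in an $n$-vertex $r$-uniform hypergraph that contains no member of $\mathbb F$. Some of the most studied families are built from a single graph. We consider Berge copies, defined in general by Gerbner and Palmer \cite{gp}, and two related notions due to Gerbner, Nagy, Patk\'os and Vizer \cite{gnpv}.

The \textit{multiplicity} $\mu(e)$ of a pair $e$ of vertices is the number of hyperedges containing it. The pair is \textit{$t$-heavy} if $\mu(e)\ge t$, and the $1$-heavy pairs form the \textit{shadow graph}.

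\begin{defn}
A hypergraph contains a \textit{$t$-heavy copy} of a graph $F$ if its $t$-heavy pairs contain a copy of $F$. It contains a \textit{$t$-wise Berge copy} of $F$ if each edge of some copy of $F$ can be assigned $t$ hyperedges containing it, so that no hyperedge is assigned twice. This copy of $F$ is called the \textit{essence}. The corresponding families of $r$-uniform hypergraphs are denoted by $\HH^r_tF$ and $\BB^r_tF$. A \textit{Berge copy} is a $1$-wise Berge copy.
\end{defn}

The basic case is $F=K_k$. If $r<k$ and $n$ is large, then $ex_r(n,\BB_t^rK_k)$ and $ex_r(n,\HH_t^rK_k)$ are equal and known exactly \cite{gnpv} (see \cite{gmp} for $t=1$). If $r\ge k$, then both are $O(n^2)$, and much less is known. Gr\'osz, Methuku and Tompkins \cite{gmt} discovered that for Berge copies even the order of magnitude changes as $r$ grows.

\begin{defn}
The \textit{uniformity threshold} $\thr(F)$ is the smallest $r_0\ge2$ such that $ex_r(n,\BB_1^rF)=o(n^2)$ for every $r\ge r_0$.
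\end{defn}

They proved
\[(k-1)^2+1\le \thr(K_k)\le R(K_k,K_k-e)\le R(k,k)\le 4^k,\]
where $R$ denotes the Ramsey number, and asked for the value of $\thr(K_k)$. Gerbner \cite{ger} proved $\thr(F)\le R(K_{\chi(F)},F-e)$ and determined the threshold of several classes of graphs. The lower bounds in these papers are at most $|V(F)|^2$. Gerbner singled out as the main question on the subject whether $\thr(F)$ can be exponential in $|V(F)|$. Our main theorem shows that it can.

\begin{theorem}\label{main}
There is a constant $c>0$ such that if $k$ is large enough and $k\le r\le 2^{k/2-k^{1-c}}$, then
\[ex_r(n,\BB_1^rK_k)\ge (1-o(1))\frac{n^2}{r^2}.\]
In particular, $\thr(K_k)\ge 2^{k/2-o(k)}$.
\end{theorem}

Thus $\thr(K_k)=2^{\Theta(k)}$. We do not determine the base of the exponential. As $\thr(K_k)\le R(k,k)$, replacing $\sqrt2$ by a larger base would give an exponential improvement of Erd\H os's 1947 lower bound \cite{erd} on diagonal Ramsey numbers, a well-known open problem (see \cite{mor}).

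Superpolynomial thresholds turn out to be typical.

\begin{theorem}\label{almost}
There is a constant $c>0$ such that almost all graphs $F$ on $v$ vertices satisfy $\thr(F)\ge 2^{cv/\log v}$.
\end{theorem}

Almost all graphs have chromatic number $O(v/\log v)$. Hence Gerbner's bound and the inequality $R(K_a,K_v)\le\binom{a+v}{a}$ show that this exponent is sharp up to a factor $O(\log\log v)$.

The construction behind Theorem \ref{main} also gives the right constant in the Tur\'an number of large cliques, for every $t$.

\begin{theorem}\label{berge}
(i) For every $\varepsilon>0$ there are $c>0$ and $k_0$ such that if $k\ge k_0$, $k\le r\le 2^{ck}$, $t\ge 1$ and $n$ is large enough, then
\[(1-\varepsilon)\,t\binom k2\frac{\binom n2}{\binom r2}\le ex_r(n,\BB_t^rK_k)\le t\binom k2\frac{\binom n2}{\binom r2}.\]

(ii) If $t\ge 1$, $k$ is large enough compared to $t$ and $r\ge 5^k$, then
\[\big((t-1)(k-1)-o(1)\big)\frac{\binom n2}{\binom r2}\le ex_r(n,\BB_t^rK_k)\le \big(8(t-1)k+o(1)\big)\frac{\binom n2}{\binom r2}.\]
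\end{theorem}

Part (ii) shows that for each fixed $t$ the formula in (i) does not extend beyond an exponential range. For $t$-heavy copies there is no such transition, and we can settle all the remaining uniformities. The case $r=k=3$, $t=2$ of the next theorem appears in \cite{gnpv}.

\begin{theorem}\label{heavy}
For all $r\ge k\ge 3$ and $t\ge 2$ we have
\[ex_r(n,\HH_t^rK_k)=(1+o(1))\frac{(t-1)\binom n2}{\binom r2-ex(r,K_k)}.\]
\end{theorem}

In particular, the two Tur\'an numbers, which coincide for $r<k$, differ by a factor of order $k$ when $t\ge2$ and $2k\le r\le 2^{ck}$.

\bigskip

The paper is organized as follows. Section 2 contains two simple upper bounds and our main construction. In Section 3 we apply it to prove Theorems \ref{main}, \ref{almost} and \ref{berge}. In Section 4 we prove a more general form of Theorem \ref{heavy} by a separate construction.

\bigskip

We write $[r]=\{1,\dots,r\}$. In asymptotic statements involving $n$, all other parameters are fixed. We use the Chernoff bound and the Lov\'asz Local Lemma in their standard forms \cite{as}. We also use the K\H ov\'ari--S\'os--Tur\'an theorem \cite{kst}: for fixed $m$, a $K_{m,s}$-free graph on $k$ vertices has $O(s^{1/m}k^{2-1/m})$ edges.

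\section{General results}

We first give the upper bounds. Part (i) below is a weighted form of the double counting used in \cite{egmp,gnpv}.

\begin{proposition}\label{upper}
Let $F$ be a graph with at least one edge, $r\ge |V(F)|$ and $t\ge1$. Then

(i) $ex_r(n,\BB_t^rF)\le t|E(F)|\binom n2/\binom r2$, and

(ii) $ex_r(n,\HH_t^rF)\le (t-1)\binom n2/\left(\binom r2-ex(r,F)\right)$.
\end{proposition}

\begin{proof}
Suppose a copy of $F$ in the shadow graph satisfies $\sum_{e\in E(F)}1/\mu(e)\le 1/t$. Then every non-empty set $S$ of its edges contains an edge of multiplicity at least $t|S|$. By Hall's theorem this copy is the essence of a $t$-wise Berge copy. Hence in a $\BB_t^rF$-free hypergraph the sum exceeds $1/t$ for every copy of $F$. Averaging over the copies inside a hyperedge $H$ gives
\[\sum_{e\subseteq H}\frac1{\mu(e)}>\frac{\binom r2}{t|E(F)|}.\]
The left hand sides add up to at most $\binom n2$, which proves (i).

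In an $\HH_t^rF$-free hypergraph every hyperedge contains at least $\binom r2-ex(r,F)$ pairs of multiplicity at most $t-1$. This proves (ii).
\end{proof}

The upper bound on $\thr(K_k)$ in \cite{gmt} comes from applying Ramsey's theorem inside a hyperedge. We go in the opposite direction and build a hypergraph from an arbitrary coloring. By a \textit{coloring} of a set we mean a red-blue coloring of its pairs. Throughout the paper, let $m=2000$.

\begin{defn}
A \textit{lock} in a coloring is a pair $(A,B)$ of disjoint $m$-sets such that at most two of the pairs between $A$ and $B$ are blue, and $A\cup B$ contains at least one blue pair.
\end{defn}

\begin{theorem}\label{realize}
Fix a coloring of $[r]$ with at least one blue pair. Let $p$ be a large enough prime and $N=p^{2^r}$. Then there is an $r$-partite $r$-uniform hypergraph $\cG$ with parts $V_1,\dots,V_r$ of size $N$ and with $N^2$ hyperedges that has the following properties.

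(i) If $ij$ is blue, then every pair in $V_i\times V_j$ lies in exactly one hyperedge.

(ii) Let $(A,B)$ be a lock and let $y_i\in V_i$ for $i\in A\cup B$. Suppose that $y_iy_j$ is in the shadow graph whenever $i\in A$, $j\in B$ and $ij$ is red. Then some hyperedge contains all the vertices $y_i$.
\end{theorem}

The hyperedges of $\cG$ will be the elements of a vector space, and the vertices will be the values of $r$ linear maps, each of rank half the dimension. For a blue pair the two maps will be independent. For a red pair they will satisfy many linear relations, and these relations will give (ii).

\begin{con}\label{con}
Let $X=\mathbb F_2^r\times\{1,-1\}$, and let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $\mathbb F_2^r$. For $u\in\mathbb F_2^r$, let $\ell_i(u)$ be the sum of the coordinates $u_j$ such that $j<i$ and $ij$ is red. Define permutations of $X$ by
\[\sigma_i(u,\delta)=\big(u+\mathbf e_i,(-1)^{\ell_i(u)}\delta\big),\qquad \zeta(u,\delta)=(u,-\delta).\]
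These are involutions, and $\zeta$ commutes with every $\sigma_i$. For $j<i$, changing $u_i$ does not affect $\ell_j(u)$, while changing $u_j$ affects $\ell_i(u)$ exactly when $ij$ is red. Therefore
\[(\sigma_j\sigma_i)^2=\mathrm{id}\ \text{ if $ij$ is blue},\qquad (\sigma_j\sigma_i)^2=\zeta\ \text{ if $ij$ is red}.\]

For $x=(u,\delta)$, we call $(x,i)$ an \textit{arc}, and say that it lies over the edge $\{u,u+\mathbf e_i\}$ of the cube $\mathbb F_2^r$. The four arcs over this edge are $(x,i)$, $(\sigma_ix,i)$, $(\zeta x,i)$ and $(\zeta\sigma_ix,i)$. A \textit{gain function} over a field $\KK$ assigns a non-zero element $g_i(x)\in\KK$ to each arc so that
\begin{equation}\label{gain}
g_i(\sigma_ix)=g_i(\zeta x)=g_i(x)^{-1}.
\end{equation}
Fix one arc over each edge of the cube. The gains of these arcs can be chosen freely, and they determine all the others.

Given a gain function, let
\[V_i=\{y\in \KK^X:\ y(x)=-g_i(x)y(\sigma_ix)\text{ for all }x\in X\}.\]
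This is a vector space of dimension $|X|/2=2^r$. For $f\in\KK^X$ define
\[(D_if)(x)=f(x)-g_i(x)f(\sigma_ix).\]
By \eqref{gain} we have $D_if\in V_i$. The vertex set of $\cG$ is the disjoint union of $V_1,\dots,V_r$, and its hyperedges are the sets $\{D_1f,\dots,D_rf\}$ for $f\in\KK^X$.
\end{con}

Let us compute the relations between two of these maps. Given $i\ne j$ and $x\in X$, put $i_l=i$ for even $l$ and $i_l=j$ for odd $l$. Define the \textit{$ij$-walk from $x$} and its partial gains by
\[x_0=x,\qquad x_{l+1}=\sigma_{i_l}x_l,\qquad h_0=1,\qquad h_{l+1}=h_l\,g_{i_l}(x_l).\]
For every $f$ and $L$ we have the telescoping sum
\begin{equation}\label{tele}
\sum_{l=0}^{L-1}h_l\,(D_{i_l}f)(x_l)=f(x)-h_Lf(x_L).
\end{equation}
If $ij$ is blue, then $x_4=x$. If $ij$ is red, then $x_{l+4}=\zeta x_l$, so $x_8=x$, and $h_8=1$ by \eqref{gain}. Consequently, if $ij$ is red and $y_i\in V_i$, $y_j\in V_j$ lie in a common hyperedge, then
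\begin{equation}\label{red}
\sum_{l=0}^{7}h_l\,y_{i_l}(x_l)=0\qquad\text{for every }x\in X.
\end{equation}
These relations hold whatever the gains are, so we are still free to choose the gains generically.

For a lock $(A,B)$, let $Y(A,B)$ be the space of all $(y_i)\in\prod_{i\in A\cup B}V_i$ that satisfy \eqref{red} for every red pair $ij$ with $i\in A$, $j\in B$. The following lemma is the main step. Its proof adapts the random orientation of walls that Jankiewicz and Wise \cite{jw} used for Coxeter groups. The graphs $L_x$ play the role of the links in the Morse theory of Bestvina and Brady \cite{bb}.

\begin{lemma}\label{dimension}
For every lock $(A,B)$ there is a gain function over the field $\mathbb Q(\tau)$ of rational functions for which $\dim Y(A,B)\le |X|$.
\end{lemma}

\begin{proof}
We take $g_i(x)=\tau^{w_i(x)}$, where $w_i(x)\in\{1,-1\}$ and $w_i(\sigma_ix)=w_i(\zeta x)=-w_i(x)$. There is one free sign for each edge of the cube.

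Call $i\in A\cup B$ \textit{open at $x$} if $w_i(x)=1$. Call a pair $ij$ with $i\in A$, $j\in B$ \textit{open at $x$} if it is red and $w_j(\sigma_ix)=w_i(\sigma_j\sigma_ix)=1$. Let $L_x$ be the graph whose vertices are the elements open at $x$, and whose edges are the open pairs between them.

\medskip

\textit{Step 1: the signs can be chosen so that every $L_x$ is connected.} Choose the free signs uniformly and independently, and fix $x=(u,\delta)$. The signs that decide what is open at $x$ lie over the cube edges
\[\{u,u+\mathbf e_i\}\quad (i\in A\cup B),\]
\[\{u+\mathbf e_i,u+\mathbf e_i+\mathbf e_j\},\ \ \{u+\mathbf e_j,u+\mathbf e_i+\mathbf e_j\}\quad (i\in A,\ j\in B).\]
These edges are distinct, so the signs are independent.

Take two elements on the same side of the lock. An element on the other side \textit{joins} them if it is open and forms an open pair with both. At least $m-2$ elements on the other side form red pairs with both, and each of these joins them with probability $1/32$, independently. Let $\mathcal E_x$ be the event that some two elements on the same side are not joined. Then
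\[\Pr(\mathcal E_x)\le m^2(31/32)^{m-2}.\]
If $\mathcal E_x$ does not occur, then every vertex of $L_x$ has a neighbor, and any two vertices on the same side have a common neighbor. So $L_x$ is connected.

The events $\mathcal E_{(u,\delta)}$ and $\mathcal E_{(u',\delta')}$ can depend on a common sign only if $u$ and $u'$ differ in at most four coordinates, all in $A\cup B$. Thus each event shares a sign with at most $2(2m+1)^4$ events, itself included. For $m=2000$ we have
\[3\cdot 2(2m+1)^4\cdot m^2(31/32)^{m-2}<1.\]
By the Local Lemma, the signs can be fixed so that no $\mathcal E_x$ occurs.

\medskip

\textit{Step 2: bounding the dimension.} As coordinates on $V_i$ we use the values $y_i(x)$ with $w_i(x)=1$. So $\prod_{i\in A\cup B}V_i$ has one coordinate for each $x\in X$ and each vertex of $L_x$.

Let $ij$ be an edge of $L_x$ with $i\in A$, and consider the $ij$-walk from $x$. We have $w_{i_l}(x_l)=1$ for $l=0,1,2$ by the definition of $L_x$. The same holds for $l=3$, because $x_3=\sigma_j\zeta x$ and $w_j(x)=1$. It follows that $w_{i_l}(x_l)=-1$ for $4\le l\le 7$. Hence $h_l=\tau^{\min\{l,8-l\}}$, and $y_{i_l}(x_l)=-\tau^{-1}y_{i_l}(x_{l+1})$ for $4\le l\le7$. In our coordinates, \eqref{red} becomes
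\[\sum_{l=0}^3\tau^{l}\,y_{i_l}(x_l)-\sum_{l=4}^7\tau^{7-l}\,y_{i_l}(x_{l+1})=0.\]
The coefficients are polynomials in $\tau$, and at $\tau=0$ the equation reads $y_i(x)=y_j(x)$.

Consider the system of these equations for all $x\in X$ and all edges of $L_x$. As every $L_x$ is connected, its solution space at $\tau=0$ has dimension at most $|X|$. Its rank over $\mathbb Q(\tau)$ is at least its rank at $\tau=0$, and every element of $Y(A,B)$ is a solution. Thus $\dim Y(A,B)\le|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Regard the free gains as indeterminates, and let $\Lambda$ be the ring of Laurent polynomials in them with integer coefficients. For a lock $(A,B)$, the space $Y(A,B)$ is the kernel of a matrix with $2m|X|$ columns and entries in $\Lambda$. Its rows are the equations defining the spaces $V_i$ and the equations \eqref{red}. By Lemma \ref{dimension}, a specialization of this matrix has rank at least $(2m-1)|X|$. So we can select a minor of order $(2m-1)|X|$ that is a non-zero element of $\Lambda$.

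If $ij$ is blue and $x\in X$, then the first four arcs of the $ij$-walk from $x$ lie over four different edges of the cube. Hence $1-h_4$ is also a non-zero element of $\Lambda$.

Let $\Phi\ne0$ be the product of the selected minors and of all these elements $1-h_4$. Substitute positive integers for the indeterminates so that $\Phi$ becomes a non-zero rational number. If $p$ is large, reduction modulo $p$ gives a gain function over $\mathbb F_p$ with $\Phi\neq0$. Let $\cG$ be the resulting hypergraph of Construction \ref{con}. Its parts have size $p^{2^r}=N$.

Let $ij$ be blue and suppose $D_if=D_jf=0$. Then \eqref{tele} with $L=4$ gives $(1-h_4)f(x)=0$ for every $x$, so $f=0$. Comparing dimensions, $f\mapsto(D_if,D_jf)$ is a bijection onto $V_i\times V_j$. This proves (i), and shows that $\cG$ has $N^2$ hyperedges.

In the setting of (ii) we have $(y_i)\in Y(A,B)$, and $\dim Y(A,B)\le|X|$ as the selected minor is non-zero. The linear map $f\mapsto(D_if)_{i\in A\cup B}$ sends $\mathbb F_p^X$ into $Y(A,B)$. It is injective, because $A\cup B$ contains a blue pair. Hence it is onto, which proves (ii).
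\end{proof}

By the prime number theorem, we can choose $p$ so that $N\le n/r$ and $N=(1-o(1))n/r$. After adding isolated vertices, $\cG$ has $n$ vertices and $(1-o(1))n^2/r^2$ hyperedges.

\section{Berge cliques}

\subsection{The uniformity threshold}

Call a coloring \textit{bad} if it has no lock $(A,B)$ with at least two blue pairs inside $A\cup B$. Monochromatic colorings are bad. We show that the bad colorings are few enough for Erd\H os's argument to exclude all of them at almost no extra cost.

\begin{lemma}\label{count}
If $k$ is large enough, then $[k]$ has at most $2^{k^{2-1/(3m)}}$ bad colorings.
\end{lemma}

\begin{proof}
A bad coloring has the following property.

\medskip

$(*)$ If an $m$-set $A$ has at least $m$ common red neighbors, then these span at most one blue pair.

\medskip

\noindent Indeed, otherwise some $m$-set $B$ of common red neighbors contains two blue pairs, and $(A,B)$ is a lock.

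Let $s=\lfloor\sqrt k\rfloor\ge 2m$. Take a maximal family $C_1,\dots,C_q$ of disjoint red cliques of size $s$, and let $W$ be the set of remaining elements. There are at most $(k+1)^k$ possibilities for this partition.

Suppose $x\notin C_i$ has at least $m$ red neighbors in $C_i$, and let $A$ consist of $m$ of them. All elements of $(C_i\setminus A)\cup\{x\}$ are common red neighbors of $A$. By $(*)$, $x$ has at most one blue neighbor in $C_i$. Hence for every $x\notin C_i$, the pairs between $x$ and $C_i$ can be colored in at most $\sum_{j<m}\binom sj+s+1\le s^m$ ways. This gives at most $s^{mk^2/s}$ possibilities for all the pairs not inside $W$.

There is no red $K_{m,s+1}$ inside $W$, since by $(*)$ its larger side would contain a red $K_s$. So $W$ spans $O(s^{1/m}k^{2-1/m})=O(k^{2-1/(2m)})$ red pairs. Altogether there are at most $2^{O(k^{2-1/(2m)}\log k)}$ bad colorings.
\end{proof}

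\begin{proof}[Proof of Theorem \ref{main}]
Let $c=1/(4m)$ and color $[r]$ uniformly at random. For large $k$, the expected number of $k$-sets on which the coloring is bad is at most
\[r^k\,2^{-\binom k2+k^{2-1/(3m)}}\le 2^{k/2+k^{2-1/(3m)}-k^{2-1/(4m)}}<1.\]
Fix a coloring with no such $k$-set, and let $\cG$ be given by Theorem \ref{realize}. It is enough to show that $\cG$ contains no Berge copy of $K_k$.

Suppose it does. The vertices of the essence lie in $k$ different parts, and the indices of these parts contain a lock $(A,B)$ with two blue pairs inside $A\cup B$. By (ii) of Theorem \ref{realize}, the vertices of the essence indexed by $A\cup B$ lie in one hyperedge $H$. By (i), the two edges of the essence corresponding to the blue pairs lie in no hyperedge other than $H$. They cannot be assigned distinct hyperedges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
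Let $u=\lceil v/(2\log_2v)\rceil$. Almost every graph $F$ has independence number at most $2\log_2 v$, and hence $\chi(F)\ge u$. By the Chernoff bound and the union bound, almost every $F$ also has at least $u^2/5$ edges inside every $u$-set of vertices. Fix such an $F$ with $v$ large. Repeated use of the K\H ov\'ari--S\'os--Tur\'an theorem shows that every $u$-set spans at least $u^2/(10m^2)$ edge-disjoint copies of $K_{m,m}$.

Define $c'>0$ by $(1-2^{-m^2})^{1/(10m^2)}=2^{-2c'}$. Let $r=\lfloor 2^{c'u}/v\rfloor$ and color $[r]$ uniformly at random. Consider a $u$-set $W\subseteq V(F)$ and an injection $\varphi:W\to[r]$. The probability that no copy of $K_{m,m}$ in $F[W]$ has exactly two edges mapped to blue pairs is at most $2^{-2c'u^2}$. There are at most $(vr)^u\le 2^{c'u^2}$ choices of $(W,\varphi)$. So we can fix a coloring in which every choice has such a copy.

Let $\cG$ be given by Theorem \ref{realize}, and suppose it contains a Berge copy of $F$. The parts of $\cG$ color the essence properly, so the essence has $u$ vertices in different parts. Among them we find a copy of $K_{m,m}$ with exactly two edges corresponding to blue pairs. The indices of its two sides form a lock, so its vertices lie in one hyperedge. The two edges lie in no other hyperedge, a contradiction. Thus $ex_r(n,\BB^r_1F)=\Omega(n^2)$ and $\thr(F)>r$.
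\end{proof}

\subsection{The Tur\'an number}

To reach the bound of Proposition \ref{upper}, we force almost all the vertices of every $k$-clique of the shadow graph into one hyperedge.

Let $\cG$ be given by Theorem \ref{realize}. Call a set $J$ of indices \textit{rigid} if it contains a blue pair, and any vertices $y_j\in V_j$ $(j\in J)$ that form a clique in the shadow graph lie in a common hyperedge. By (ii) of the theorem, $A\cup B$ is rigid for every lock $(A,B)$. By (i), the union of two rigid sets that share a blue pair is rigid.

\begin{proof}[Proof of (i) of Theorem \ref{berge}]
The upper bound follows from Proposition \ref{upper}. For the lower bound assume $\varepsilon<1$, and put
\[\eta=\varepsilon/10,\qquad \beta=(\eta/4)^m,\qquad s=\lfloor\beta^2k/6\rfloor,\qquad c=\eta\beta^2/200.\]
Color each pair of $[r-1]$ red with probability $\eta$ and blue otherwise, independently. The probability that the red density between some two disjoint $s$-sets is outside $[\eta/2,2\eta]$ is at most $2r^{2s}\exp(-\eta s^2/8)$, which is less than $1$ for large $k$. Fix a coloring with no such sets. By averaging, the red density lies in $[\eta/2,2\eta]$ between any two disjoint sets of size at least $s$, and also inside any set of size at least $2s$. In particular, every set of size at least $2s$ contains a blue pair. We will use the following consequence.

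\medskip

$(**)$ If $S$ and $T$ are disjoint sets of size at least $s$, then some $m$-set $A\subseteq S$ has at least $\beta|T|$ common red neighbors in $T$.

\medskip

\noindent Indeed, an element with $d$ red neighbors in $S$ is a common red neighbor of a random $m$-subset of $S$ with probability at least $(\max\{d-m,0\}/|S|)^m$. By convexity, the average of this over $T$ is at least $(\eta/2-m/s)^m\ge\beta$.

Let $\cG$ be the $(r-1)$-uniform hypergraph obtained from this coloring. We claim that every $(k-1)$-set $I\subseteq[r-1]$ has a rigid subset of size at least $k-s$.

Split $I$ into two sets of size at least $k/3$. By $(**)$ there is an $m$-set $A\subseteq I$ with a set $T'\subseteq I$ of at least $\beta k/3\ge 2s$ common red neighbors. Fix a blue pair in $T'$. Then $(A,B)$ is a lock for every $m$-set $B\subseteq T'$ containing this pair, so $A\cup T'$ is rigid. Hence a largest rigid set $J\subseteq I$ has size at least $\beta k/3$.

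Suppose $|I\setminus J|\ge s$. By $(**)$, some $m$-set $A'\subseteq I\setminus J$ has at least $\beta^2k/3\ge 2s$ common red neighbors in $J$. Choose an $m$-set $B'$ of them that contains a blue pair. Then $A'\cup B'$ is rigid and shares a blue pair with $J$. So $J\cup A'$ is rigid, a contradiction. This proves the claim. The number of blue pairs in $J$ is at least
\[(1-2\eta)\binom{k-s}2\ge(1-2\eta)\Big(1-\frac{2s}k\Big)\binom k2\ge (1-3\eta)\binom k2.\]

Now take a set $Q$ of $M=\lceil(1-3\eta)t\binom k2\rceil-1$ new vertices. Let $\cH$ consist of the $r$-sets $H\cup\{a\}$ with $H\in\cG$ and $a\in Q$. Consider a $k$-clique in the shadow graph of $\cH$. At most one of its vertices is in $Q$, so it has $k-1$ vertices in different parts of $\cG$. By the claim, there is a hyperedge $H\in\cG$ containing at least $(1-3\eta)\binom k2$ edges of the clique that correspond to blue pairs. These edges lie only in the $M$ hyperedges $H\cup\{a\}$, while a $t$-wise Berge copy would need more than $M$ hyperedges for them. So $\cH$ is $\BB_t^rK_k$-free.

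For large $k$ we have $M\ge(1-4\eta)t\binom k2$. With a suitable prime $p$, the hypergraph $\cH$ has at most $n$ vertices and $(1-o(1))Mn^2/(r-1)^2$ hyperedges, as required.
\end{proof}

The next proof begins with the combination of the removal lemma and Ramsey's theorem used in \cite{gmt}, which gives the case $t=1$.

\begin{proof}[Proof of (ii) of Theorem \ref{berge}]
For $t\ge2$ the lower bound follows from Theorem \ref{heavy}, proved in the next section, since $\binom r2-ex(r,K_k)\le\binom r2/(k-1)$.

Let $\cH$ be $\BB_t^rK_k$-free and put $T=t\binom k2$. Call a pair \textit{fat} if $\mu(e)\ge T$, and \textit{medium} if $t\le\mu(e)<T$. If the non-fat edges of a $K_k$ have been assigned disjoint sets of $t$ hyperedges, then the assignment extends greedily to the fat edges. In particular, there is no fat $K_k$.

Every medium $K_k$ has two edges, and so three vertices, in a common hyperedge. As $|\cH|=O(n^2)$, there are $O(n^{k-1})$ medium copies of $K_k$. By the graph removal lemma \cite{efr}, some set of $o(n^2)$ medium pairs meets all of them. These pairs lie in $o(n^2)$ hyperedges. Let $H$ be any other hyperedge. It contains neither a medium nor a fat $K_k$, so by Ramsey's theorem any $t$ hyperedges have fewer than $4^k$ common vertices in $H$. For $t=1$ this shows that $H$ does not exist, so let $t\ge2$.

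Put $\theta=1/(8tk^5)$, and call a hyperedge \textit{large} if it has at least $\theta r$ vertices in $H$. By Tur\'an's theorem, a large hyperedge contains at least $\theta^2r^2/(4k)$ non-fat pairs of $H$. So the number of large hyperedges is at most $L=2kT/\theta^2$. It follows that at most $L^t16^k$ pairs of $H$ lie in $t$ or more large hyperedges.

Let $S$ be a random $2k$-subset of $H$. As $r\ge5^k$ and $k$ is large, $S$ contains one of these pairs with probability at most $1/4$. The probability that $S$ contains a non-fat pair together with a third vertex of a non-large hyperedge through that pair is at most
\[\binom{2k}2(2k-2)\frac{T\theta r}{r-2}\le 2tk^5\theta=\frac14.\]

Suppose neither event occurs. Then every $k$-subset of $S$ contains a pair of multiplicity at most $2t-2$. Otherwise each of its non-fat pairs lies in at least $t$ non-large hyperedges, none of which contains another vertex of $S$, and we obtain a $t$-wise Berge copy of $K_k$. Therefore $S$ contains at least $k$ pairs of multiplicity at most $2t-2$, since deleting one vertex from each such pair leaves fewer than $k$ vertices.

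Taking expectations, $H$ contains at least $\frac k2\binom r2/\binom{2k}2\ge\binom r2/(4k)$ pairs of multiplicity at most $2t-2$. Hence the number of such hyperedges $H$ is at most $4k(2t-2)\binom n2/\binom r2$.
\end{proof}

\section{The $t$-heavy case}

A graph is \textit{locally connected} if the neighborhood of every vertex induces a connected graph. Cliques are locally connected, and so are almost all graphs. Theorem \ref{heavy} is the case $F=K_k$ of the following.

\begin{theorem}\label{local}
Let $F$ be a locally connected graph with chromatic number $k\ge3$, and let $r\ge|V(F)|$, $t\ge2$. Then
\[(1-o(1))\frac{(t-1)\binom n2}{\binom r2-ex(r,K_k)}\le ex_r(n,\HH_t^rF)\le\frac{(t-1)\binom n2}{\binom r2-ex(r,F)}.\]
\end{theorem}

We need two known results.

\begin{theorem}[Alon \cite{alon}]\label{alon}
For infinitely many $N$ there is a triangle-free $d$-regular graph on $N$ vertices with $d=\Theta(N^{2/3})$, all of whose eigenvalues but the largest have absolute value $O(N^{1/3})$.
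\end{theorem}

\begin{theorem}[Kahn \cite{kahn}]\label{kahn}
For every $q$ and $\varepsilon>0$ there is a $\delta>0$ with the following property. Suppose the hyperedges of a $q$-uniform hypergraph have non-negative weights with sum $W$. Suppose also that the total weight at each vertex is at most $1$, and the total weight at each pair of distinct vertices is at most $\delta$. Then there is a matching of size at least $(1-\varepsilon)W$.
\end{theorem}

We again start from a coloring of $[r]$. This time the blue pairs of the hyperedges have to cover almost all pairs of vertices, so the hypergraph cannot be $r$-partite. The next lemma gives a finite template in which the red triangles still behave as they do in an $r$-partite hypergraph.

For a random vector $(Z_1,\dots,Z_r)$, let $R_{ij}$ denote the support of $(Z_i,Z_j)$.

\begin{lemma}\label{template}
For every coloring of $[r]$ and every $\varepsilon>0$ there are a finite set $U$ and a random vector $(Z_1,\dots,Z_r)\in U^r$ with the following properties.

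(i) If $ij$ is blue, then $(Z_i,Z_j)$ is within total variation distance $\varepsilon$ of the uniform distribution on $U^2$.

(ii) Let $ij$, $j'l$ and $l'i'$ be red pairs. If there are $x,y,z\in U$ with $(x,y)\in R_{ij}$, $(y,z)\in R_{j'l}$ and $(z,x)\in R_{l'i'}$, then $i=i'$, $j=j'$ and $l=l'$.
\end{lemma}

\begin{proof}
Fix ordered red pairs $(i,j)$, $(j',l)$, $(l',i')$ with $(i,j,l)\ne(i',j',l')$. We construct a random vector that satisfies (i) with an arbitrarily small error, and for which no $x,y,z$ as in (ii) exist for these three pairs. The product of independent such vectors, one for each choice of the three pairs, then proves the lemma. Indeed, the errors at most add up, and the supports project to the supports in each factor.

Suppose first that the three pairs do not form a triangle. Then they form a forest on $[r]$. Let $U$ be the vertex set of a graph $G$ from Theorem \ref{alon}. In each component of the forest, send one element to a uniform random vertex of $G$, and extend along the edges of the forest by independent steps of the random walk on $G$. The three relevant supports consist of edges of $G$. As $G$ is triangle-free, $x,y,z$ cannot exist.

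A blue pair whose elements are in different components is uniformly distributed. Any other blue pair is distributed as the two ends of a stationary random walk of length $q\ge2$. Let $d=\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $G$, so that $\sum_a\lambda_a^2=Nd$. By the Cauchy--Schwarz inequality, the distance from the uniform distribution is at most
\[\Big(\sum_{a\ge2}(\lambda_a/d)^{2q}\Big)^{1/2}\le\Big(\frac{Nd\,\max_{a\ge2}\lambda_a^2}{d^4}\Big)^{1/2}=O(N^{-1/6}).\]

Suppose now that the three pairs form a triangle. In the free group on $\gamma_1,\dots,\gamma_r$ consider
\[\omega=\gamma_i^{-1}\gamma_j\,\gamma_{j'}^{-1}\gamma_l\,\gamma_{l'}^{-1}\gamma_{i'}.\]
If $j\ne j'$ and $l\ne l'$, this word is reduced. If exactly one of $j=j'$ and $l=l'$ holds, it reduces to a word of length $4$ or $2$. If both hold, then $i\neq i'$ and $\omega=\gamma_i^{-1}\gamma_{i'}$. So $\omega\ne1$ in every case. Free groups are residually finite, so $\omega\neq1$ in some finite quotient $U$.

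Choose $Y\in U$ uniformly, and put $Z_a=Y\gamma_a$ for the three elements $a$ of the triangle. Let the other coordinates be independent and uniform. A blue pair contains at most one element of the red triangle, so it is uniformly distributed. Finally, $x,y,z$ as in (ii) would give $\omega=(x^{-1}y)(y^{-1}z)(z^{-1}x)=1$ in $U$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The upper bound follows from Proposition \ref{upper}. For the lower bound, color $[r]$ so that the red pairs form the $(k-1)$-partite Tur\'an graph. There are $b=\binom r2-ex(r,K_k)\ge1$ blue pairs.

Fix $\varepsilon>0$, apply Lemma \ref{template}, and let $\nu$ be the distribution of the random vector. For each blue pair $ij$ in turn, scale $\nu$ down on each event $(Z_i,Z_j)=(x,y)$ of mass greater than $|U|^{-2}$, so that its mass becomes $|U|^{-2}$. Afterwards $\nu$ has total mass at least $1-b\varepsilon$, and each such event has mass at most $|U|^{-2}$.

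We may assume that $|U|$ divides $n$. Take a map $\pi:[n]\to U$ with fibers of equal size. We define an auxiliary $(b+1)$-uniform hypergraph. Its vertices are the $r$-subsets of $[n]$, together with the pairs $(e,a)$ where $e\in\binom{[n]}2$ and $a\in[t-1]$. For every sequence $v_1,\dots,v_r$ of distinct elements of $[n]$ and every $a\in[t-1]$, take the hyperedge
\[\big\{\{v_1,\dots,v_r\}\big\}\cup\big\{(v_iv_j,a): ij\text{ is blue}\big\}\]
with weight
\[\frac{n^2}{2b}\Big(\frac{|U|}{n}\Big)^r\nu\big(\pi(v_1),\dots,\pi(v_r)\big).\]
We discard hyperedges of weight zero, and add up the weights of coinciding ones.

A pair $e$ can occupy $2b$ ordered blue positions, and each contributes at most $1/(2b)$ to the weight at $(e,a)$. The weight at an $r$-set is $O(n^{2-r})=O(1/n)$. Two distinct auxiliary vertices in a common hyperedge determine at least three elements of $[n]$, so the weight at such a pair is also $O(1/n)$. The sum of all weights is at least $(1-b\varepsilon-o(1))(t-1)n^2/(2b)$. By Theorem \ref{kahn} there is a matching of size at least
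\[(1-\varepsilon)(1-b\varepsilon-o(1))\frac{(t-1)\binom n2}{b}.\]

For each member of the matching, fix a sequence $v_1,\dots,v_r$ of positive weight that defines it. The underlying $r$-sets are distinct, and they form a hypergraph $\cH$. Every pair of vertices occupies a blue position in at most $t-1$ of the sequences. So for every $t$-heavy pair $xy$ we can choose a sequence in which $x=v_i$, $y=v_j$ and $ij$ is red. Label the end $x$ of this pair by $i$ and the end $y$ by $j$, and note that $(\pi(x),\pi(y))\in R_{ij}$.

By (ii) of Lemma \ref{template}, any two edges of a $t$-heavy triangle give the same label to their common vertex. Suppose the $t$-heavy pairs contain a copy of $F$. As $F$ is locally connected, all the edges of this copy at a given vertex give that vertex the same label. The labels then define a homomorphism from $F$ to the red graph, which is $(k-1)$-partite. This contradicts $\chi(F)=k$. So $\cH$ is $\HH_t^rF$-free, and letting $\varepsilon\to0$ completes the proof.
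\end{proof}

\end{document}
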